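\documentclass[12pt]{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\vp}{\vec{p}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vy}{\vec{y}}
\newcommand{\vz}{\vec{z}}
\newcommand{\vm}{\vec{m}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\con}{\mathrm{const}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
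\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand\@biblabel[1]{#1.}
\makeatother

\title{On angular momentum transfer\\ of local quantum fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a local net in a positive energy representation, with no vacuum vector and no Lorentz symmetry assumed. We prove that a product $B_1(x_1)\cdots B_n(x_n)$ of almost local operators, with $|x_j|\leq R$ and energy-momentum transfers $p_j$, is $O(R^{-\infty})$ on states of bounded energy as soon as the boost part of $\sum x_j\wedge p_j$ exceeds $\con\,R(\sqrt{n}+|\sum p_j|)$. This yields decay in timelike directions: if $B$ transfers nonzero $3$-momentum, then its time averages vanish like a power of the averaging time, in operator norm on states of bounded energy. We then determine the singular hypersurfaces left open by Herdegen's analysis of $\check{B}(p)$. For local $B$ they are always mass shells, and a shell occurs if and only if $B$ interpolates a particle of that mass in a vacuum seen at spatial infinity. In the vacuum sector we also obtain the free decay rate $t^{-3/2}$, up to an arbitrarily small loss, without assumptions on the mass spectrum.

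\vspace{1ex}
\noindent
keywords: local quantum field theory, energy-momentum transfer, modular group, dispersion

\vspace{1ex}
\noindent
MSC2020: 81T05, 46L60
\end{abstract}

\section{Introduction}\label{int}

Locality and positivity of energy impose a part of Lorentz symmetry on theories which are only assumed to be translation covariant. The energy-momentum spectrum, suitably normalized, is a Lorentz invariant set in every positive energy representation~\cite{bb85}. In the vacuum sector there are related results on dispersion laws and on Wightman functions~\cite{be02},~\cite{beg67}. Much less is known about the translation automorphisms, that is, about the Fourier transform $\check{B}(p)$ of a local operator $B(x)$. The general estimates of Buchholz~\cite{bu90} and Herdegen~\cite{he14} (see also~\cite{dy10}) come from the decay of commutators at spacelike distances, and they give no decay in timelike directions.

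Here we obtain such decay. Its source is Theorem~\ref{AM} of Section~\ref{bound}, which limits the angular momentum that operations in a region of size $R$ can transfer to a state of bounded energy. The statement involves only positions and energy-momentum transfers, so it makes sense when there are no angular momentum operators. We prove it first for vacuum states, where the modular group of a wedge replaces the missing boosts, and then carry it over to all states of bounded energy. Theorem~\ref{decay} converts it into a power law for time averages. The mechanism is as follows. If an excitation could rest at one place for a long time $T$, one could give it momentum $\vp$ at time $T$ and take this momentum back at time $0$, leaving the state unchanged. Each repetition would add $T\vp$ to the boost part of the angular momentum, and Theorem~\ref{AM} forbids this.

Our notation is close to that of~\cite{he14}, with the unit of length fixed. In the Minkowski space $M$ and the momentum space $\hM$ we choose a Minkowski basis $e_\mu$, and $|x|$ is the Euclidean norm in this basis. Translations $U(x)=\exp(ix\cdot P)$ act continuously in a Hilbert space $\Hc$, with spectrum in $\ov{V_+}$. The spectral projection of $P^0$ for $(-\infty,E]$ is $P(E)$, and $\Sc_E$ is the set of unit vectors in $P(E)\Hc$. The projection $P(E)$ of one frame is dominated by some $P(E')$ of any other frame, so we may change frames freely. We put
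\begin{gather*}
 B(x)=U(x)BU(-x)\,,\qquad B(\vph)=\int B(x)\vph(x)\,dx=\check{B}(\wh{\vph})\,,\\
 \wh{\vph}(p)=\int e^{ip\cdot x}\vph(x)\,dx\,,\qquad \vm(x,p)=x^0\vp-p^0\vx\,.
\end{gather*}
The energy-momentum transfer of $B(\vph)$ lies in $\supp\wh{\vph}$. The vector $\vm(x,p)$ is the boost part of $x\wedge p$, and $|\vm(x,p)|\leq|x||p|$.

To each double cone $O$ there is assigned a unital $C^*$-algebra $\A(O)$ of operators in $\Hc$. We assume isotony, translation covariance, commutativity for spacelike separated double cones, and norm continuity of $x\mapsto A(x)$. (The last condition is no restriction, since it holds for elements of a von Neumann net smeared with compactly supported test functions.) The algebra of $\{|x^0|+|\vx|<R\}$ is $\A_R$. Elements of $\bigcup_R\A_R$ are called local, and $\A$ is their norm closure. We write $B\in\Lc(\Gamma)$ if $B=A(\vph)$, where $A$ is local and $\wh{\vph}\in C_c^\infty$ has support in $\Gamma$. \emph{Nothing else is assumed}: no vacuum vector, Lorentz symmetry, mass gap or phase space condition.

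We use two known tools. The first is a variant of Buchholz's estimates~\cite{bu90}; its short proof is recalled in Appendix~\ref{buapp}.
\begin{lem}\label{bulem}
Let $D$ be a bounded operator and $\delta>0$.\\
(i) If the energy transfer of $D$ lies in $[\delta,\infty)$, then
\[
 \|DP(E)\|^2\leq(1+E/\delta)\,\|P(E)[D^*,D]P(E)\|\,.
\]
(ii) If it lies in $(-\infty,-\delta]$, then for $\psi\in\Sc_E$ and any finite positive measure~$\nu$
\[
 \int\|D(x)\psi\|^2d\nu(x)\leq(1+E/\delta)\sup_{x\in\supp\nu}\int\|[D(x),D^*(y)]\|\,d\nu(y)\,.
\]
\end{lem}
Each $p\notin\ov{V_+}$ has negative energy in some frame. Hence, by a partition of unity, if $B\in\Lc(\hM\setminus\ov{V_+})$ and $S$ is a surface on which $|x^0-y^0|\leq v|\vx-\vy|$ with $v<1$, then
\begin{equation}\label{surf}
 \int_S\|B(x)\psi\|^2\,d^3x\leq\con(B,E,v)\,,\qquad\psi\in\Sc_E\,.
\end{equation}

A \emph{vacuum state} is a translation invariant state $\w$ on $\A$ whose GNS translations have spectrum in $\ov{V_+}$. In its GNS representation we omit the representation symbol and call the cyclic vector $\W$. Let $\Mc$ be the von Neumann algebra generated there by the operators localized in the wedge $x^1>|x^0|$. By the Reeh--Schlieder argument $\W$ is cyclic for $\Mc$ and $\Mc'$. Let $\Delta$ and $J$ be the modular objects of $(\Mc,\W)$. Put $Ky=(y^1,y^0,0,0)$ and $\La_\theta=e^{\theta K}$. The second tool is Borchers' theorem.
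\begin{thm}[\cite{bo92}]\label{borch}
The unitaries $W_\theta=\Delta^{-i\theta/2\pi}$ satisfy
\[
 W_\theta U(x)W_{-\theta}=U(\La_\theta x)\,.
\]
\end{thm}
\noindent
The same holds for boosts in other directions and frames. The operators $W_\theta$ need not map local operators to local ones.

We can now describe the background and the results of Section~\ref{applic}. Herdegen showed in~\cite{he14} that, for sufficiently fast decay of commutators, a contribution to $\check{B}(p)$ concentrated on a submanifold not containing $p=0$ must be a Dirac measure on a hypersurface. He excluded timelike hyperplanes, but otherwise the hypersurface remained undetermined. The question comes from his proposal~\cite{he13} to recognize particles, in representations without a vacuum or a sharp mass, by mass hyperboloids in the energy-momentum transfer. Theorem~\ref{shell} answers it for local operators: the hypersurface is a mass shell, and it occurs exactly when there is a particle of that sharp mass in an associated vacuum representation. So for local operators the proposal leads back to Wigner particles. The hardest case is that of a spacelike hyperplane, a `flat band', which no estimate based only on spacelike decay of commutators can exclude (Remark~\ref{ex}).

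The other applications concern large times. Araki and Haag~\cite{ar67} found the decay rates of local observables on scattering states. For general states, relaxation to the vacuum was obtained without rates and under further hypotheses: asymptotic abelianness in time~\cite{bw92}, or Lorentz covariance with a sharpened nuclearity condition~\cite{dy08}. Corollary~\ref{relax} gives relaxation in the mean, uniformly in the state, without such hypotheses. Theorem~\ref{rate} recovers the Araki--Haag rate, up to $t^\ep$, on a dense subspace of every vacuum representation. We do not determine the best exponent in Theorem~\ref{decay}, and we do not classify singularities supported on fractal sets.

\section{Estimates}\label{bound}

Spacelike translations produce vacuum states~\cite{bo65},~\cite{bw92}. We need this in a quantitative form, which follows from an inequality of the Bogoliubov type. Below $c$ stands for positive numerical constants.

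\begin{lem}\label{grad}
Let $Z=Z^*\in\A_R$ be such that $Z(x)$ is of class $C^1$ in norm, and let $\|[Z,\p_\mu Z]\|\leq b$ for all $\mu$. For $\psi\in\Sc_E$ the function $u(\vx)=\<\psi,Z(\vx)\psi\>$ has a limit $u_\infty$ at infinity, and
\[
 \|u-u_\infty\|_{L^6(\mR^3)}\leq c\,(bER^3)^{1/2}\,.
\]
\end{lem}
\begin{proof}
Let $l=e_0\pm e_j$, so that $0\leq l\cdot P\leq2P^0$. Put $\Phi=\sum s_aZ(\vx_a)$, a finite sum with real coefficients over points of a lattice $\vy+3R\,\mathbb{Z}^3$. The function $f(s)=\<e^{is\Phi}\psi,l\cdot P\,e^{is\Phi}\psi\>$ is nonnegative, with $f(0)\leq2E$ and $f'(0)=\<\psi,\p_l\Phi\,\psi\>$. By locality
\[
 |f''|\leq\|[\Phi,\p_l\Phi]\|\leq2b\sum s_a^2\,.
\]
Hence $f'(0)^2\leq8bE\sum s_a^2$, that is, $\sum_a\<\psi,\p_lZ(\vx_a)\psi\>^2\leq8bE$. We use both signs in $l$ and integrate over $\vy$ in a lattice cell. This gives $\|\nabla u\|_2^2\leq c\,bER^3$. The Sobolev inequality now gives the estimate with some constant $u_\infty$, and $u\to u_\infty$ because $u$ is Lipschitz.
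\end{proof}

Smooth local operators are dense in $\A$. Therefore each $\psi\in\Sc_E$ defines a state
\[
 \w_\psi(A)=\lim_{|\vx|\to\infty}\<\psi,A(\vx)\psi\>\,,\qquad A\in\A\,.
\]
By \eqref{surf}, $\w_\psi(B^*B)=0$ for all $B\in\Lc(\hM\setminus\ov{V_+})$. Any state $\w$ with this property is a vacuum state. Indeed, the Fourier transform of the bounded function $\w(A(x))$ is supported in $\ov{V_+}\cap(-\ov{V_+})=\{0\}$, so $\w$ is invariant, and the spectrum condition follows. In particular $\w_{U(x)\psi}=\w_\psi$.

\begin{dfn}\label{asvac}
$\Vc_E$ is the weak-$*$ closure of $\{\w_\psi:\psi\in\Sc_E\}$. The elements of $\bigcup_E\Vc_E$ are called asymptotic vacua.
\end{dfn}
They are vacuum states, and
\begin{equation}\label{dom}
 \w(X^*X)\leq\|XP(E)\|^2\,,\qquad\w\in\Vc_E\,,\ X\in\A\,.
\end{equation}
If $\A''$ is a factor, there is only one asymptotic vacuum, because the weak limit points of $A(\vx)$ are central.

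The next result transfers estimates from the vacuum to our representation. It is similar in spirit to bounds of the Bekenstein type (see~\cite{lo24}).

\begin{pr}\label{transfer}
There are numerical constants $c_0\geq1$ and $C_N$ with the following property. Let $E,R\geq1$, $X\in\A_R$ and $\|X\|\leq1$. If $\w(X^*X)\leq e^{-c_0ER}$ for every vacuum state $\w$, then $\|XP(E)\|\leq C_N(ER)^{-N}$ for all $N$.
\end{pr}
\begin{proof}
Put $\ga=c_0E$ and $\sigma=\ga R$, where $c_0$ is large and will be fixed shortly. Define
\begin{gather*}
 w(x)=\ga^4\max\{e^{-\ga|x|}-e^{-\sigma},0\}\,,\qquad
 \beta=\int_{|x|<R}\ga^4e^{-\sigma}dx=\tfrac{\pi^2}{2}\sigma^4e^{-\sigma}\,,\\
 Y=(X^*X)(w)+\beta\,,\qquad Z=\log(Y/\beta)\geq0\,.
\end{gather*}
Then $Y,Z\in\A_{3R}$ are of class $C^1$, and $\int w\leq c$. For $|x|<R$ we have $|\p_\mu w|\leq\ga(w+\ga^4e^{-\sigma})$, so
\begin{equation}\label{harn}
 \pm\p_\mu Y\leq\ga Y\,.
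\end{equation}
The standard formula for the derivative of the logarithm reads
\[
 \p_\mu Z=\int\frac{\pi}{2\cosh^2\pi s}\;Y^{is}\big(Y^{-1/2}\,\p_\mu Y\,Y^{-1/2}\big)Y^{-is}\,ds\,.
\]
The operator in parentheses has norm at most $\ga$, so $\|\p_\mu Z\|\leq\ga$. The commutator with $Z$ acts on the integrand as a derivative in $s$, and integration by parts gives $\|[Z,\p_\mu Z]\|\leq\pi\ga$. By concavity of the logarithm and the assumption, $\w(Z)\leq\log(1+ce^{-\sigma}/\beta)\leq1$ for every vacuum state.

Let $\psi\in\Sc_{2E}$, and suppose that $\<\psi,Z\psi\>=1+h$ with $h>0$. In the notation of Lemma~\ref{grad} we have $u_\infty\leq1$, and $u-u_\infty\geq h/2$ on a ball of radius $h/4\ga$. The lemma gives $h^6(h/\ga)^3\leq c(\ga ER^3)^3$, that is, $h\leq c\,c_0^{-1/3}\sigma$. We fix $c_0\geq16$ so large that $\<\psi,Z\psi\>\leq\sigma/16$ follows. If $F(a)$ is the spectral projection of $Z$ for $[a,\infty)$, then
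\begin{equation}\label{half}
 \|F(a)P(2E)\|\leq\tfrac12\qquad\text{for}\quad a\geq\sigma/4\,.
\end{equation}

This bound improves itself. By \eqref{harn}, $Y(te_0)\leq e^{\ga|t|}Y$, which means that $\|Y^{1/2}U(te_0)Y^{-1/2}\|\leq e^{\ga|t|/2}$. Hence for $d>0$
\[
 \|F(a+d)\,U(te_0)\,(1-F(a))\|\leq e^{(\ga|t|-d)/2}\,.
\]
Let $g\in C_c^\infty((-1,2))$, with $0\leq g\leq1$ and $g=1$ on $[0,1]$. The operator $G=g(P^0/E)$ is the integral of $U(se_0/E)$ with a fixed Schwartz function of $s$. Therefore $\|F(a+d)G(1-F(a))\|\leq C_Nd^{-N}$. For $\psi\in\Sc_E$ we have $\psi=G\psi$, so \eqref{half} gives
\[
 \|F(a+d)\psi\|\leq\tfrac12\|F(a)\psi\|+C_Nd^{-N}\,,\qquad a\geq\sigma/4\,.
\]
We go from $\sigma/4$ to $\sigma/2$ in $\lceil\sqrt{\sigma}\,\rceil$ equal steps and obtain $\|F(\sigma/2)\psi\|=O(\sigma^{-\infty})$. Consequently
\[
 \<\psi,Y\psi\>\leq\beta e^{\sigma/2}+\|Y\|\,\|F(\sigma/2)\psi\|^2=O(\sigma^{-\infty})
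\]
uniformly on $\Sc_E$.

Finally, let $\alpha=\|XP(E)\|$ and choose $\psi\in\Sc_E$ with $\|X\psi\|\geq3\alpha/4$. For $|x|\leq1/\ga$ we have $\|U(-x)\psi-\psi\|\leq\sqrt2E/\ga\leq1/4$, so $\|X(x)\psi\|\geq\alpha/2$. The integral of $w$ over this ball is at least $c$. Thus $\alpha^2\leq c\<\psi,Y\psi\>$.
\end{proof}

We turn to the vacuum. The following lemma shows that, on states of bounded energy, local operators are analytic with respect to $W_\theta$. The proof uses the analytic continuation technique familiar from half-sided modular inclusions~\cite{az05}.

\begin{lem}\label{anal}
In the GNS representation of a vacuum state, for $A\in\A_r$, the function
\[
 S_A(\theta)=e^{-3rP^0}W_\theta AW_{-\theta}\,e^{-3rP^0}
\]
extends analytically to $|\theta|<1$, with $\|S_A(\theta)\|\leq\|A\|$.
\end{lem}
\begin{proof}
Put $a=re_1$, $T=U(a)AU(a)$ and $T'=U(a)A^*U(a)$. For $X\in\Mc$ the operators $A(a)$ and $X(2a)$ belong to $\Mc$ and commute. Since $TX\W=A(a)X(2a)\W$, we get
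\[
 J\Delta^{1/2}TX\W=A^*(a)X^*(2a)\W=T'J\Delta^{1/2}X\W\,.
\]
The space $\Mc\W$ is a core for $\Delta^{1/2}$, so $\Delta^{1/2}T=JT'J\Delta^{1/2}$ on the domain of $\Delta^{1/2}$. By the three lines theorem, $W_\theta TW_{-\theta}$ has an extension to $0\leq\im\theta\leq\pi$ which is weakly continuous, analytic inside, and bounded by $\|A\|$. By Theorem~\ref{borch}
\[
 W_\theta AW_{-\theta}=U(-\La_\theta a)\,W_\theta TW_{-\theta}\,U(-\La_\theta a)\,.
\]
For $|\theta|<1$ and $p\in\ov{V_+}$ there is $|\im(\La_\theta a\cdot p)|\leq e\,rp^0$. Hence $e^{-3rP^0}U(-\La_\theta a)$ is an analytic family of contractions, and the claim follows in the upper half-disc. In the lower one we put $S_A(\theta)=S_{A^*}(\bar{\theta})^*$. The two functions agree on the real axis, and Morera's theorem applies.
\end{proof}

We can now bound the transfer of angular momentum.

\begin{thm}\label{AM}
For $E,Q\geq1$ there is a constant $C$, depending only on $E$ and $Q$, with the following property. Let $B_j\in\Lc(\Gamma_j)$, $j=1,\ldots,n$, where $\Gamma_j\subseteq\{|p|\leq Q\}$ are compact. Then
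\[
 \|B_1(x_1)\cdots B_n(x_n)P(E)\|=O(R^{-\infty})\,,\qquad R\to\infty\,,
\]
uniformly in all points $|x_j|\leq R$ such that
\begin{equation}\label{cond}
 \Big|\sum_j\vm(x_j,p_j)\Big|\geq CR\Big(\sqrt{n}+\Big|\sum_jp_j\Big|\Big)\qquad\text{for all}\quad p_j\in\Gamma_j\,.
\end{equation}
\end{thm}
\begin{proof}
Write $B_j=A_j(\vph_j)$ with $A_j\in\A_r$ and $\|A_j\|\leq1$. In this proof `$\con$' may depend on $n$, $r$, $E$ and $Q$. We use the entire functions
\begin{equation}\label{gauss}
 g_{z,q}(y)=\exp\Big(-iq\cdot y-R^{-1}\sum_\mu(y^\mu-z^\mu)^2\Big)\,,\qquad\|g_{z,q}\|_1=(\pi R)^2\,,
\end{equation}
and first consider
\[
 X=A_1(g_{z_1,q_1})\cdots A_n(g_{z_n,q_n})\,,\qquad|q_j|\leq Q+1\,,\qquad w=\sum_jm^1(z_j,q_j)\,.
\]

(a) \emph{Complex boosts in a vacuum representation.} For real $\theta$ we have
\[
 W_\theta A_j(g)W_{-\theta}=(W_\theta A_jW_{-\theta})(g\circ\La_{-\theta})\,.
\]
For a bounded operator $D$, a Gaussian function $h$ and $b\geq0$, a shift of the contour gives
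\[
 e^{-bP^0}D(h)=D\big(h(\,\cdot-ibe_0)\big)\,e^{-bP^0}\,.
\]
We use this identity to move all exponentials in the following product to the right, where they act trivially on $\W$. This shows that
\[
 W_\theta X\W=[S_{A_1}(\theta)](h_{1,\theta})\cdots[S_{A_n}(\theta)](h_{n,\theta})\,\W\,,
\]
where $h_{j,\theta}(y)=g_{z_j,q_j}\big(\La_{-\theta}(y+ib_je_0)\big)$ and $b_j=3r(2j-1)$. By Lemma~\ref{anal} and Lemma~\ref{cboost} of Appendix~\ref{gapp}, the right-hand side is analytic for $|\theta|<1/2$. Hence $X\W$ is in the domain of $W_{i\vt}=\Delta^{\vt/2\pi}$ for real $|\vt|\leq\vt_0$, with $\vt_0$ as in Lemma~\ref{cboost}. If $|z_j|\leq\beta R$, that lemma gives
\begin{equation}\label{cb}
 \|W_{i\vt}X\W\|\leq\con\,R^{2n}\exp\Big(w\sin\vt+c\big(\beta^2+(Q+1)^2\big)\,n\vt^2R\Big)\,.
\end{equation}

(b) \emph{Smallness of $X$.} Suppose that $|z_j|\leq2R$ and
\begin{equation}\label{cond1}
 |w|\geq C_1R\Big(\sqrt{n}+\Big|\sum q_j\Big|\Big)\,,
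\end{equation}
with $C_1$ to be chosen. Put $\tau=7c_0E$ and $R'=3\tau R$. Let $X_0$ be obtained from $X$ by restricting each Gaussian to $|y-z_j|\leq\tau R$. For $R\geq r$ we have
\[
 X_0\in\A_{R'}\,,\qquad\|X_0\|\leq(\pi R)^{2n}\,,\qquad\|X-X_0\|\leq\con\,R^{2n}e^{-\tau^2R/2}\,.
\]
Choose $\vt=-\sgn(w)\,\vt_0/\sqrt{n}$ and $a=\sgn(w)R'e_1$. Then $X_0(a)\in\Mc$ if $\vt<0$, and $X_0(a)\in\Mc'$ if $\vt>0$. In both cases $\|W_{-i\vt}X_0(a)\W\|\leq\|X_0\|$, so
\[
 |\<X_0\W,X\W\>|=|\<W_{-i\vt}X_0(a)\W,W_{i\vt}X(a)\W\>|\leq\|X_0\|\,\|W_{i\vt}X(a)\W\|\,.
\]
Up to a phase, $X(a)$ is the product $X$ with centers $z_j+a$, and $|z_j+a|\leq4\tau R$. This shift changes $w$ by at most $R'|\sum q_j|$. If $C_1\geq3\tau$, the new value has the same sign and modulus at least $C_1R\sqrt{n}$. The exponent in \eqref{cb} for $X(a)$ is then at most
\[
 -\tfrac12C_1\vt_0R+c\big(16\tau^2+(Q+1)^2\big)\vt_0^2R\,.
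\]
We fix $C_1=C_1(E,Q)$ so that this is at most $-\tau^2R$. Then in every vacuum representation
\[
 \|X_0\W\|^2\leq|\<X_0\W,X\W\>|+\|X_0\|\,\|X-X_0\|\leq\con\,R^{4n}e^{-\tau^2R/2}\,.
\]
Since $\tau^2R/2=\frac76c_0ER'$, Proposition~\ref{transfer} applies to $X_0/(\pi R)^{2n}$ for large $R$. Back in $\Hc$, we conclude that $\|XP(E)\|=O(R^{-\infty})$, uniformly in the admitted $z_j$ and $q_j$. The same is true with $m^2$ or $m^3$ in place of $m^1$.

(c) \emph{Superposition.} We expand each $B_j(x_j)$ by Lemma~\ref{packet} of Appendix~\ref{papp}, with $\ep=1/n$. Up to $O(R^{-\infty})$, the product becomes an integral, of polynomially bounded total weight, of operators $X$ in which $|z_j-x_j|\leq R/n$ and $|q_j-p_j|\leq1/n$ for some $p_j\in\Gamma_j$. For these
\[
 \Big|\sum\vm(z_j,q_j)-\sum\vm(x_j,p_j)\Big|\leq(Q+2)R\,,\qquad\Big|\sum q_j\Big|\leq\Big|\sum p_j\Big|+1\,.
\]
If $C\geq4C_1+Q+2$, then \eqref{cond} implies \eqref{cond1} for one of the three components. Part (b) ends the proof.
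\end{proof}

The bound just proved concerns long products. A convexity argument turns it into a bound on a single operator.

\begin{thm}\label{decay}
Let $v\in M$, $v\neq0$, and $B\in\Lc(\hM\setminus\mR v)$. For each $E$ there is $\delta>0$ such that
\[
 \Big\|\frac{1}{T}\int_0^Th(s)B(sv)\,ds\;P(E)\Big\|\leq\con\,T^{-\delta}\,,\qquad T\geq1\,,
\]
for all measurable functions with $|h|\leq1$. The constant does not depend on $h$.
\end{thm}
\begin{proof}
If $q\notin\mR v$, then $v\wedge q\neq0$, so there is a frame in which $\vm(v,q)\neq0$. By a partition of unity it is enough to work in this frame and to assume that the transfer of $B$ lies in a ball around $q$, with a small radius $d\leq1$ depending on $q$ and $E$. We normalize $|v|=1$ and put $\mu=|\vm(v,q)|$.

Let $G=g(P^0)$, where $g\in C_c^\infty$, $0\leq g\leq1$ and $g=1$ on $[0,E]$. Choose $E'\geq1$ with $G=P(E')G$, and let $C$ be the constant of Theorem~\ref{AM} for $E'$ and $Q=|q|+1$. We fix $d$ and an integer $n$ so that
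\begin{equation}\label{dn}
 (6+8C)\,d\leq\mu/2\,,\qquad n\geq128\,C^2/\mu^2\,.
\end{equation}
Put
\[
 a(T)=\sup_h\Big\|\frac1T\int_0^Th(s)B(sv)\,ds\;G\Big\|\leq\|B\|\,.
\]
Any other interval of length $T$ gives the same supremum. Hence, if $a(T)>0$,
\[
 \frac{1}{3T}\int_0^{3T}h(s)B(sv)\,ds\;G=a(T)\,\frac{D_1+D_2+D_3}{3}\,,
\]
where the contractions $D_i$ come from the three thirds of the interval.

Consider $a(T)^{2n}(D_1^*D_3)^n$. We write each inner factor $G^2$ as an integral of time translations with a Schwartz function, and move these translations to the right. Up to $O(T^{-\infty})$ we obtain an integral, of bounded total weight, of operators
\[
 G\prod_{i=1}^nB^*(s_iv+t_ie_0)\,B(s_i'v+t_ie_0)\;U(te_0)G\,,
\]
with $s_i\in[0,T]$, $s_i'\in[2T,3T]$ and $|t_i|\leq dT$. The $2n$ positions have norm at most $R=4T$. The transfers of $B^*$ and $B$ are within $d$ of $-q$ and $q$, so their sum has norm at most $2nd$. The sum of the vectors $\vm$ differs from $\sum(s_i'-s_i)\,\vm(v,q)$ by at most $6ndT$, so its norm is at least $nT(\mu-6d)$. By \eqref{dn}
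\[
 nT(\mu-6d)\geq4CT\big(\sqrt{2n}+2nd\big)\,,
\]
which is condition \eqref{cond}. Theorem~\ref{AM} gives $a(T)^{2n}\|(D_1^*D_3)^n\|\leq\con\,T^{-2n}$, uniformly in $h$. Thus there is $C'$ such that $a(T)\geq C'/T$ implies $\|(D_1^*D_3)^n\|\leq1/2$.

In that case $\|D_1+D_2+D_3\|\leq3(1-\ep)$ with $\ep=1/(100n^2)$. Otherwise there are unit vectors $\phi$, $\psi$ with $\re\<\phi,D_i\psi\>>1-3\ep$ for each $i$. Then $\|D_3\psi-\phi\|$ and $\|D_1^*\phi-\psi\|$ are at most $\sqrt{6\ep}$, so
\[
 \|(D_1^*D_3)^n\psi-\psi\|\leq2n\sqrt{6\ep}<1/2\,,
\]
which is a contradiction. Since always $a(3T)\leq a(T)$, we have shown that
\[
 a(3T)\leq\max\{(1-\ep)\,a(T),\,C'/T\}\,.
\]
Iteration gives the result, with $3^{-\delta}=1-\ep$.
\end{proof}

\section{Applications to energy-momentum transfer}\label{applic}

We begin with a direct consequence of Theorem~\ref{decay}.

\begin{col}\label{relax}
For every $A\in\A$, every timelike $v$ and every $E$
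\[
 \lim_{T\to\infty}\ \sup_{\psi\in\Sc_E}\ \frac1T\int_0^T\big|\<\psi,A(sv)\psi\>-\w_\psi(A)\big|\,ds=0\,.
\]
In particular, every eigenvector of $P^0$ induces a vacuum state on $\A$.
\end{col}
\begin{proof}
We may take $A$ local and smooth. The state $\w_\psi$ does not depend on the frame: the $L^6$ bound of Lemma~\ref{grad} holds on every time slice, and the slices $x^0=0$ of two frames share a plane, along which both limits may be taken. So we may also take $v=e_0$.

Let $k$ be a Schwartz function on $\mR^3$ whose Fourier transform has compact support and equals $1$ near zero. Put $A_L=L^{-3}\int k(\vx/L)A(\vx)\,d^3x$. By Lemma~\ref{grad} and H\"older's inequality,
\[
 |\<\psi,A_L(se_0)\psi\>-\w_\psi(A)|\leq\con\,L^{-1/2}
\]
for all $s$ and $\psi\in\Sc_E$. Moreover, $P(E)(A-A_L)P(E)=P(E)BP(E)$ for some $B\in\Lc(\hM\setminus\mR e_0)$. We apply Theorem~\ref{decay}, with $h$ chosen to cancel the phase of $\<\psi,B(se_0)\psi\>$, and then let $L\to\infty$.
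\end{proof}

We pass to the singularities of $\check{B}(p)$.

\begin{dfn}\label{sing}
Let $\mathcal{U}\subset\hM\setminus\{0\}$ be open and bounded, and let $\Sigma=\{\rho=0\}$ be a nonempty connected hypersurface in $\mathcal{U}$, with $\rho$ smooth and $d\rho\neq0$. We call $\Sigma$ singular for $B$ if, for some $E$ and some norm-continuous linear functional $\eta$ on the bounded operators,
\[
 \eta\big(\check{B}(p)P(E)\big)=f(p)\,\delta(\rho(p))+g(p)\qquad\text{on}\quad\mathcal{U}\,,
\]
where $f$ is smooth and nowhere zero, and $g\in L^1(\mathcal{U})$.
\end{dfn}
This is the case left open in~\cite{he14}, with the energy damping taken to be $P(E)$. By the Hahn--Banach theorem, it is equivalent to an inequality
\begin{equation}\label{sineq}
 \Big|\int\wh{\vph}\,\big(f\delta(\rho)+g\big)\,dp\Big|\leq\con\,\|B(\vph)P(E)\|\,,\qquad\wh{\vph}\in C_c^\infty(\mathcal{U})\,.
\end{equation}
So the notion does not depend on the frame. Also, $\Sigma$ is singular for $B$ if and only if $-\Sigma$ is singular for $B^*$, because $\|B(\vph)P(E)\|\leq\|B(\vph)^*P(E')\|$ with some $E'$ depending only on $E$ and $\mathcal{U}$.

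For $m\geq0$ let $H_m=\{p^2=m^2,\ p^0>0\}$. For a vacuum state $\w$ let $\mu_{\w,B}$ be the energy-momentum distribution of the vector $B\W$. We say that $B$ \emph{interpolates a particle of mass $m$} in $\w$ if $\mu_{\w,B}(H_m)>0$. Then $m$ is an eigenvalue of the mass operator in that vacuum representation.

\begin{thm}\label{shell}
Let $B$ be a local operator.\\
(i) If $\Sigma$ is singular for $B$, then $\Sigma\subset H_m$ or $\Sigma\subset-H_m$ for some $m\geq0$. In the first case $B$, and in the second case $B^*$, interpolates a particle of mass $m$ in some asymptotic vacuum.\\
(ii) Conversely, if $B$ (resp.\ $B^*$) interpolates a particle of mass $m$ in some asymptotic vacuum, then an open piece of $H_m$ (resp.\ $-H_m$) is singular for $B$.
\end{thm}
\begin{proof}
(i) \emph{No open piece of $\Sigma$ is flat.} Suppose that such a piece lies in a hyperplane $v\cdot p=b$. Choose $\wh{\vph}$ supported near a point of this piece and away from the line $\mR v$, with $\int\wh{\vph}f\delta(\rho)\,dp\neq0$. We have
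\[
 \frac1T\int_0^Te^{-ibs}B(\vph)(sv)\,ds=B(\vph_T)\,,\qquad
 \wh{\vph_T}(p)=\wh{\vph}(p)\,\frac1T\int_0^Te^{is(v\cdot p-b)}ds\,.
\]
The function $\wh{\vph_T}$ equals $\wh{\vph}$ on the hyperplane and tends boundedly to zero elsewhere. So the left-hand side of \eqref{sineq} for $\vph_T$ has a nonzero limit. The right-hand side tends to zero by Theorem~\ref{decay}, which is a contradiction.

\emph{Every open piece $\Sigma'\subset\Sigma$ is seen in an asymptotic vacuum.} We claim that $\mu_{\w,B}(\Sigma')>0$ or $\mu_{\w,B^*}(-\Sigma')>0$ for some asymptotic vacuum $\w$. By the first step, $\Sigma'$ has a point $q$ at which its second fundamental form is nonzero. Choose a frame in which $q^0\neq0$ and $\p_0\rho(q)\neq0$. Passing to $B^*$ and $-\Sigma$ if necessary, we assume $q^0>0$. Near $q$ the surface is a graph $p^0=\vep(\vp)$, and the second derivative of $\vep$ in some fixed direction does not vanish. Take $\wh{\vph}$ supported in a small neighborhood of $q$, on which $p^0\geq q^0/2$, with $\int\wh{\vph}f\delta(\rho)\,dp\neq0$. For $L>0$ put
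\[
 \wh{\vph_{L,t}}(p)=\wh{\vph}(p)\exp\Big(-L\big(p^0-\vep(\vp)\big)^2+it\big(p^0-\vep(\vp)\big)\Big)\,,
\]
and denote $B_L=B(\vph_{L,0})$, $D_t=B(\vph_{L,t})$. On $\Sigma$ the exponential equals $1$, and the contribution of $g$ to \eqref{sineq} vanishes for $t\to\infty$ by the Riemann--Lebesgue lemma. With Lemma~\ref{bulem}\,(i) this gives
\begin{equation}\label{low}
 \liminf_{t\to\infty}\|P(E)[D_t^*,D_t]P(E)\|\geq\alpha>0\,,
\end{equation}
where $\alpha$ does not depend on $L$.

Let $k\in C_c^\infty(\mR^3)$ be supported near $\vec{q}$, with $k(\vp)=1$ on $\supp\wh{\vph}$, and let $u_t$ be the function with Fourier transform $k\,e^{-it\vep}$. Then $D_t=\int u_t(\vx)B_L(t,\vx)\,d^3x$. The norm $\|u_t\|_2$ is constant, and $\|u_t\|_\infty=O(t^{-1/2})$ by van der Corput's lemma, so $\|u_t\|_{12/5}\to0$. We have
\[
 [D_t^*,D_t]=\int d^3z\int d^3x\;\ov{u_t(\vx)}\,u_t(\vx+\vz)\,C_{\vz}(t,\vx)\,,\qquad C_{\vz}=[B_L^*,B_L(\vz)]\,,
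\]
and $\|C_{\vz}\|$ is integrable. For a smooth local operator $C$, Lemma~\ref{grad} and H\"older's inequality give
\[
 \sup_{\psi\in\Sc_E}\int|u_t(\vx)\,u_t(\vx+\vz)|\,\big|\<\psi,C(t,\vx)\psi\>-\w_\psi(C)\big|\,d^3x
 \leq\con\,\|u_t\|_{12/5}^2\,.
\]
By approximation in norm, the left-hand side tends to zero for every $C\in\A$. Dominated convergence in $\vz$ now shows that
\[
 \<\psi,[D_t^*,D_t]\psi\>-\w_\psi([D_t^*,D_t])\to0
\]
uniformly on $\Sc_E$. In a vacuum state $\w(D_tD_t^*)=0$, and
\[
 \w(D_t^*D_t)=\w(B_L^*B_L)=\int|\wh{\vph}|^2\,e^{-2L(p^0-\vep(\vp))^2}\,d\mu_{\w,B}(p)\,.
\]
Hence by \eqref{low} the compact sets $\{\w\in\Vc_E:\w(B_L^*B_L)\geq\alpha\}$ are nonempty. They decrease with $L$, so they have a common element $\w$. Letting $L\to\infty$ we obtain $\mu_{\w,B}(\Sigma')>0$.

\emph{The shape of $\Sigma$.} Suppose that the vector field of some boost $\La_\theta$ is transversal to $\Sigma$ at a point. Then there is an open piece $\Sigma'$ with $\La_\theta\Sigma'\cap\Sigma'=\emptyset$ for all small $\theta\neq0$. By the preceding step, some vacuum representation contains a vector $\xi\neq0$ with energy-momentum in $\pm\Sigma'$. By Theorem~\ref{borch}, $W_\theta\xi$ has energy-momentum in $\pm\La_\theta\Sigma'$, so it is orthogonal to $\xi$. This contradicts the continuity of $W_\theta$.

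Thus all boosts are tangent to $\Sigma$. At $p\neq0$ they span the tangent space of the level set of $p^2$, so $p^2$ is constant on $\Sigma$. The preceding step and the spectrum condition give the rest of~(i).

(ii) It is enough to treat $B$. Let $B\in\A_r$ and $\w\in\Vc_E$. In the GNS representation of $\w$ let $\Pi$ be the spectral projection for $H_m$, and let $\nu\neq0$ be the restriction of $\mu_{\w,B}$ to $H_m$. By \eqref{dom}
\[
 \Big|\int\wh{\vph}\,d\nu\Big|=|\<\Pi B\W,B(\vph)\W\>|\leq\|B\|\,\|B(\vph)P(E)\|\,.
\]
This is \eqref{sineq}, provided that $\nu$ has a smooth density. For $\wh{\vph}$ supported in a fixed compact set and real $|\theta|<1$,
\[
 \int\wh{\vph}(\La_\theta p)\,d\nu(p)=\<S_B(\theta)\W,\,e^{6rP^0}\wh{\vph}(P)\,\Pi\,S_B(\theta)\W\>\,.
\]
By Lemma~\ref{anal}, each derivative of this at $\theta=0$ is bounded by $\con\,\sup|\wh{\vph}|$. Hence all derivatives of $\nu$ along each of the three fields $p^0\p/\p p^i$ on $H_m$ are measures. The sum of the $2k$-th powers of these fields is elliptic for every $k$, so the density is smooth. We choose an open piece on which it does not vanish.
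\end{proof}

Strict locality cannot be replaced here by the decay conditions of~\cite{he14}.

\begin{rem}\label{ex}
Theorems~\ref{decay} and~\ref{shell} fail for operators whose commutators only decay rapidly in spacelike directions.
\end{rem}
\noindent
Indeed, take the Bose Fock space over $L^2(\mR^3)$ with any smooth dispersion law $\vep(\vp)\geq|\vp|$. Let $B=\exp i(a^*(f)+a(f))$, where $f\in C_c^\infty$ and $|\nabla\vep|<1$ on $\supp f$. Then $\|[B,B^*(x)]\|\leq2|\<f,U(x)f\>|$, which decays faster than any power of $|x|$ outside the lightcone. On the other hand, $\<f,B(x)\W\>$ is a nonzero multiple of $\<f,U(x)f\>$. So an open piece of the graph of $\vep$ is singular for $B$, and $\vep$ may even be constant on $\supp f$.

Finally, in the vacuum sector Lemma~\ref{anal} gives a pointwise rate. We follow Klainerman's vector field method~\cite{kl85}, with modular groups in place of boosts.

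\begin{thm}\label{rate}
In the GNS representation of a vacuum state, let $\psi=B'\W$ with $B'\in\Lc(\hM)$, and let $B\in\Lc(\hM\setminus\ov{V_+})$. Then for all $v<1$ and $\ep>0$
\[
 \|B(x)\psi\|\leq\con\,|x|^{-3/2+\ep}\,,\qquad|\vx|\leq v|x^0|\,,\quad|x|\geq1\,.
\]
\end{thm}
\noindent
The vectors $\psi$ span a dense subspace. The exponent $3/2$ is that of the massive free field, so it cannot be increased.
\begin{proof}
Put $F(x)=\|B(x)\psi\|^2$. By Theorem~\ref{borch}
\[
 F(\La_\theta x)=\|W_{-\theta}BW_\theta\,U(-x)\,W_{-\theta}B'W_\theta\W\|^2\,.
\]
For $|\theta|\leq1/2$ the transfers of both conjugated operators are bounded, so a fixed projection $P(E)$ may be inserted on both sides of each of them. For $A\in\A_r$ and a Schwartz function $\vph$,
\[
 P(E)W_\theta A(\vph)W_{-\theta}P(E)=e^{3rP^0}P(E)\,[S_A(\theta)](\vph\circ\La_{-\theta})\,P(E)e^{3rP^0}\,,
\]
which is smooth in $\theta$ in norm by Lemma~\ref{anal}. Therefore all $\theta$-derivatives of $F(\La_\theta x)$ are bounded uniformly in $x\in M$ and $|\theta|\leq1/2$.

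Fix $k$, and choose $h\in C_c^\infty((-\frac12,\frac12))$ with integral $1$ and vanishing moments of orders $1,\ldots,k-1$. For $L\geq1$ Taylor's formula gives
\[
 F(x)=L\int h(L\theta)F(\La_\theta x)\,d\theta+O(L^{-k})\,,
\]
uniformly in $x$. We apply this successively to the boosts $\La^i$ along the three axes and obtain
\[
 F(x)\leq\con\,L^3\int_{|\theta_i|\leq1/L}F(\La^3_{\theta_3}\La^2_{\theta_2}\La^1_{\theta_1}x)\,d^3\theta+\con\,L^{-k}\,.
\]
Let $|\vx|\leq v|x^0|$ and let $L$ be large. The points $y=\La^3_{\theta_3}\La^2_{\theta_2}\La^1_{\theta_1}x$ then parametrize a piece of the hyperboloid through $x$. Its slope is at most $(1+v)/2$, and $d^3y\geq c|x|^3d^3\theta$ on it. By \eqref{surf}
\[
 F(x)\leq\con\,\big(L^3|x|^{-3}+L^{-k}\big)\,.
\]
It remains to take $L=|x|^{2\ep/3}$ and $k$ large.
\end{proof}

\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

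\section{Gaussians under complex boosts}\label{gapp}

\begin{lem}\label{cboost}
Let $g_{z,q}$ be given by \eqref{gauss}, with $R\geq1$, $|z|\leq\beta R$ and $|q|\leq Q$. For real $b$ put $h_\theta(y)=g_{z,q}(\La_{-\theta}(y+ibe_0))$. Then $\theta\mapsto h_\theta\in L^1(M)$ is analytic for $|\theta|<1/2$. There is a numerical constant $\vt_0\in(0,1/2)$ such that for real $|\vt|\leq\vt_0$
\[
 \|h_{i\vt}\|_1\leq\con(b,Q)\,R^2\exp\Big(m^1(z,q)\sin\vt+c(\beta^2+Q^2)\vt^2R\Big)\,.
\]
\end{lem}
\begin{proof}
The quadratic part of the exponent is $-R^{-1}$ times
\[
 \tfrac12e^{-2\theta}(y^0+y^1)^2+\tfrac12e^{2\theta}(y^0-y^1)^2+(y^2)^2+(y^3)^2\,.
\]
Its real part is positive definite for $|\theta|<1/2$, which gives analyticity.

Let $\zeta=\La_{-i\vt}(y+ibe_0)$. Since $\La_{-i\vt}=1-iK\sin\vt-K^2(1-\cos\vt)$, we have
\[
 \re\zeta=y+O(\vt^2|y|+|b|)\,,\qquad\im\zeta=-Ky\sin\vt+O(|b|)\,.
\]
Moreover, $\log|g_{z,q}(\zeta)|=q\cdot\im\zeta+R^{-1}(|\im\zeta|^2-|\re\zeta-z|^2)$. We use $-q\cdot Kz=m^1(z,q)$ and $|y|^2\leq2|y-z|^2+2\beta^2R^2$. For small $\vt_0$ this gives
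\[
 \log|h_{i\vt}(y)|\leq m^1(z,q)\sin\vt+|\vt|Q|y-z|-\frac{|y-z|^2}{4R}+c\beta^2\vt^2R+\con(b,Q)\,.
\]
The second term is at most $|y-z|^2/8R+2Q^2\vt^2R$. Integration over $y$ gives the bound.
\end{proof}

\section{An expansion in wave packets}\label{papp}

The following is a standard property of the Gaussian wave packet transform~\cite{cf78}.

\begin{lem}\label{packet}
Let $\wh{\vph}\in C_c^\infty$ have support in $\Gamma$, and let $\ep>0$. For $x\in M$ and $R\geq1$ there is an expansion
\[
 \vph(\,\cdot-x)=\int a(z,q)\,g_{z,q}\,dz\,dq\,,
\]
convergent in $L^1$, in which $\int|a|$ is polynomially bounded in $R$. The integral of $|a|$ outside the set $\{|z-x|\leq\ep R,\ \dist(q,\Gamma)\leq\ep\}$ is $O(R^{-\infty})$. Both bounds are uniform in $x$.
\end{lem}
\begin{proof}
By Fourier inversion, the expansion holds with
\[
 a(z,q)=c\,R^{-2}\int\ov{g_{z,q}(y)}\,\vph(y-x)\,dy\,.
\]
As $\vph$ is a Schwartz function, $|a|\leq\con\,(1+|z-x|/\sqrt{R})^{-N}$ for every $N$. By Parseval's formula, $|a|\leq\con\,\exp(-R\dist(q,\Gamma)^2/4)$. The geometric mean of these two bounds gives both statements.
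\end{proof}

\section{Buchholz's estimates}\label{buapp}

\begin{proof}[Proof of Lemma~\ref{bulem}]
(i) Since $P(E)D=P(E)DP(E-\delta)$, we have
\[
 \|DP(E)\|^2\leq\|P(E)[D^*,D]P(E)\|+\|DP(E-\delta)\|^2\,.
\]
We iterate until the energy becomes negative.

(ii) Define $T_E:\Hc\to L^2(\nu;\Hc)$ by $(T_E\psi)(x)=D(x)P(E)\psi$. Its values lie in $P(E-\delta)\Hc$. For a function $\xi$ with values in that subspace,
\[
 \|T_E^*\xi\|^2\leq\iint\<\xi(x),D(x)D^*(y)\xi(y)\>\,d\nu(x)\,d\nu(y)\,.
\]
We write $D(x)D^*(y)=D^*(y)D(x)+[D(x),D^*(y)]$. By the Schwarz inequality, the first term contributes at most
\[
 \iint\|D(y)\xi(x)\|^2\,d\nu(x)\,d\nu(y)\leq\|T_{E-\delta}\|^2\|\xi\|^2\,.
\]
By Schur's test, the second contributes at most $\|\xi\|^2$ times the supremum in the lemma. Iteration in $E$ gives the result.
\end{proof}

\end{document}
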